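\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\define}[1]{\textbf{#1}}
\title{Computing the whole length spectrum of a combinatorial surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a graph with positive integer weights, cellularly embedded on an orientable surface of negative Euler characteristic. We show that the zeta function encoding the lengths of all free homotopy classes of closed walks of $G$ is a determinant of polynomial order, and we compute it, as an arithmetic circuit, in time polynomial in the bit size of the input. The topology of the surface is part of the input. It follows that a $k$-th systole can be computed in time polynomial in the size of $G$, its total weight and $\log k$. It also follows that equality of unmarked length spectra can be decided in polynomial time, deterministically for unweighted graphs and with randomization for binary weights.

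The proofs study pairs of disjoint shortest rays in the universal cover that have the same origin and the same point at infinity. Finitely many such pairs determine the spectrum, and each has a short description.
\end{abstract}

\section{Introduction}

Several efficient algorithms find a shortest non-contractible cycle of a graph embedded on a surface~\cite{Tho,EH,CCE}. The length of this cycle is the first term of an infinite sequence. Give every non-trivial free homotopy class $\gamma$ the length $|\gamma|$ of its shortest closed walks, and sort these numbers with multiplicity. The result is the (unmarked) \define{length spectrum}. A shortest walk in a class whose length is the $k$-th term is a \define{$k$-th systole}.

For hyperbolic surfaces the spectrum is classically studied through Selberg's zeta function~\cite{Bus}. The combinatorial analogue is
\[ Z_G(t)=\prod_{\gamma}\bigl(1-t^{|\gamma|}\bigr), \]
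where $\gamma$ ranges over the oriented primitive classes. When all faces are perforated, the shortest walks are the non-backtracking ones, and Ihara's formula expresses $Z_G$ as a small determinant~\cite{Bass}. In the presence of faces, being shortest is no longer a local property. Cannon's automata~\cite{Can} still give a finite coding of geodesics, which can be used for counting~\cite{PS}, but the general bound on their size is at least exponential in the hyperbolicity constant.

On the algorithmic side, Delecroix, Ebbens, Lazarus and Yakovlev~\cite{DELY} treated the torus. They list the first $k$ values of the spectrum and decide equality of spectra, using the fact that the fundamental group is abelian. In higher genus, Ebbens and Lazarus~\cite{EL} compute the second and third systoles and ask about the $k$-th, noting that their method would not be fixed-parameter tractable in $k$. Delecroix, Fontaine and Lazarus~\cite{DFL} compare \emph{marked} spectra in an unweighted setting.

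We compute the entire unmarked spectrum at once. Throughout, $G$ is a graph of complexity $n$ with positive integer weights of sum $W$. It is cellularly embedded on a compact connected oriented surface $S$ with $\chi(S)<0$, possibly with boundary.

\begin{theorem}\label{thm:main}
There is a matrix $K(t)$ of order $O(n^2)$, whose entries are rational functions, such that $Z_G(t)=\det(I-K(t))$. Division-free arithmetic circuits for polynomials $P,Q\in\mathbb Z[t]$ with $Z_G=P/Q$ can be computed in deterministic time polynomial in $n$ and $\log W$.
\end{theorem}

\begin{theorem}\label{thm:kth}
The $k$-th value of the length spectrum, its multiplicity, and a $k$-th systole can be computed in time polynomial in $n$, $W$ and $\log k$. If both $k$ and the weights are written in binary, computing the $k$-th value is $\#\mathrm P$-hard.
\end{theorem}

Thus in an unweighted graph even the $2^n$-th systole is found in polynomial time, which no enumeration of classes can achieve.

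\begin{theorem}\label{thm:iso}
Whether two such combinatorial surfaces have the same length spectrum can be decided in deterministic time polynomial in $n$ and $W$. For binary weights the problem is in $\mathrm{coRP}$.
\end{theorem}

These are the guarantees of polynomial time and of membership in $\mathrm{coRP}$ obtained for the torus in~\cite{DELY}. Our structural result is a small substitute for the non-backtracking graph. A closed walk of a directed graph, up to rotation, is a \define{primitive cycle} if it is not a proper power.

\begin{theorem}\label{thm:markov}
There is a directed graph $M$ with $n^{O(1)}W$ nodes, whose arcs are labelled by walks of $G$, with the following properties. Every closed walk of $M$ spells a non-contractible closed walk of $G$ that is shortest in its class. Apart from a family of pairwise disjoint \define{exceptional} cycles, the primitive cycles of $M$ correspond bijectively to the oriented primitive classes of $S$.
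\end{theorem}

The coding follows Bowen and Series~\cite{BS}, and $K$ is a weighted kneading matrix in the sense of Milnor and Thurston~\cite{MT,BR}. The closest earlier use of these ideas is by Los~\cite{Los} and by Alsed\`a, Juher, Los and Ma\~nosas~\cite{AJLM}, who compute volume entropies of geometric presentations of surface groups, that is, of unweighted one-vertex maps. Our contribution is the polynomial size and running time for arbitrary graphs and weights.

\paragraph*{Organization of paper.}
Section~\ref{sec:prelim} collects preliminaries. Section~\ref{sec:rays} defines canonical rays, and Section~\ref{sec:strips} analyses the strips between them. The determinant formula and Theorem~\ref{thm:markov} are proved in Section~\ref{sec:det}. We compute the determinant in Section~\ref{sec:algo} and deduce Theorems~\ref{thm:kth} and~\ref{thm:iso} in Section~\ref{sec:appl}. Section~\ref{sec:disc} lists some remaining questions.

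\section{Preliminaries}\label{sec:prelim}

\paragraph{Combinatorial surfaces.}
We use the definitions of~\cite{EL}, including perforated faces and the cross metric given by the dual graph $G^*$. A \define{dart} is an oriented edge, and $w(c)$ is the weight of a walk $c$. A closed walk is \define{tight} if it has minimum weight in its free homotopy class. The spectrum includes non-primitive classes and identifies $\gamma$ with $\gamma^{-1}$. These two classes are always distinct, so counting oriented classes only doubles the multiplicities.

\paragraph{Removing the boundary.}
If $S$ has boundary, double it. Join $G$ to its mirror image by one edge of weight $1$ across each boundary component, and add $1$ to the weight of each mirror edge. Call the new edges \define{forbidden}. Folding retracts the double onto $S$, so distinct classes of $S$ remain distinct and primitive classes remain primitive. Folding also strictly shortens every walk with a forbidden edge. Hence the classes of $S$ are those whose tight walks have no forbidden edge, and their lengths are unchanged.

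We may thus assume that $S$ is closed, of genus $g\ge2$. Put $\mu(c)=0$ if $c$ uses a forbidden edge and $\mu(c)=t^{w(c)}$ otherwise. Then $Z_G=\prod_\gamma(1-\mu(c_\gamma))$, where $c_\gamma$ is any tight walk in the primitive class $\gamma$.

\paragraph{Octagons and lines.}
Colin de Verdi\`ere and Erickson~\cite{CE} compute in polynomial time a set of simple closed curves, tight for the cross metric, that cut $S$ into octagons meeting four at a vertex. Their overlay with $G^*$ has complexity $O(gn)$. The lifts of these curves to the universal cover are called \define{lines}, and every segment of a line is a shortest path for the cross metric. Making the octagons regular and right-angled identifies the cover with the hyperbolic plane and the lines with geodesics. Let $\Gamma$ be the deck group, which acts freely on the octagons. Let $\partial$ be the circle at infinity, oriented counterclockwise.

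Let $X$ be the lift of the graph dual to the overlay. An edge of $X$ either crosses a line and has weight $0$, or crosses a lifted edge of $G^*$ and inherits its weight and forbidden status. Walks in $X/\Gamma$ and in $G$ represent each other, with the same homotopy class and the same $\mu$.

The \define{cost} of a walk in $X$ is its weight plus its number of crossings with lines. From now on \emph{shortest} refers to cost, and $d$ is the corresponding distance. Let $\Delta(x,y)$ be the number of lines separating $x$ from $y$. A path is \define{straight} if it crosses each line at most once.

\begin{lemma}\label{lem:straight}
Shortest paths in $X$ are straight and have minimum weight.
\end{lemma}
\begin{proof}
If a walk crosses a line twice, reroute it along that line between two consecutive crossings. The weight does not increase. Every line crossed by the new part separates its ends, and so crossed the old part. The number of crossings therefore drops. Thus shortest paths are straight, and some path of minimum weight is straight. Finally, all straight paths from $x$ to $y$ have $\Delta(x,y)$ crossings.
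\end{proof}

\paragraph{Coarse geometry.}
The tiling does not depend on the input. We say that two objects are \define{near} each other if their $\Delta$-distance, or equivalently their hyperbolic distance, is bounded by an absolute constant. The letter $C$ denotes a large absolute constant. Near any point there are $n^{O(1)}$ vertices and darts, at mutual $d$-distance at most $n^{O(1)}W$.

The octagons visited by a straight path form a geodesic in the graph dual to the tiling. The Morse lemma~\cite[Ch.~III.H]{BH} gives the following facts, which we use freely. A straight path stays near the hyperbolic geodesic with the same ends, and a straight ray converges to a point of $\partial$. If two straight paths have near origins, and near ends or a common end in $\partial$, then their $j$-th octagons are near each other for all $j$. The straight rays from $x$ through $y$ end in an arc of angle at most $Ce^{-\Delta(x,y)/C}$, as seen from $x$.

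\paragraph{Compressed words.}
A \define{straight-line program} (SLP) is a context-free grammar generating a single word. On SLPs one can extract factors, concatenate, take powers, test equality, find occurrences and compute smallest periods in polynomial time~\cite{Lif}. We need two further results.
\begin{itemize}
\item[(W1)] A word of length $D$ with at most $\delta m$ distinct factors of each length $m$ has an SLP of size $O(\delta\log^2D)$~\cite{KNP}. The same bound holds for the number of phrases of its non-overlapping Lempel--Ziv factorization, and any factorization into letters and copies of earlier factors converts to an SLP in polynomial time~\cite{Ryt}.
\item[(W2)] Given an SLP and an integer $i$, the starting position of the $i$-th smallest suffix can be found in deterministic polynomial time. Kempa and Kociumaka~\cite{KK} prove this for a word given by its LZ77 parsing, which is obtained from an SLP by pattern matching.
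\end{itemize}

\section{Canonical rays}\label{sec:rays}

Choose an antisymmetric integer function $\theta$ on the darts of $X$ that sums to $1$ counterclockwise around every face. It exists because the plane is contractible. For a closed walk, $\theta$ is the sum of the winding numbers around the faces. Hence $\theta(P)-\theta(P')$ is $\Gamma$-invariant for walks $P,P'$ with the same ends.

A shortest path is \define{canonical} if it minimizes $\theta$ among the shortest paths with the same ends. This is the leftmost tie-breaking rule of~\cite{Kle,EFL}. Subpaths of canonical paths are canonical. Since a simple cycle has $\theta\ne0$, there is exactly one canonical path $\sigma(x,y)$ from $x$ to $y$. The canonical paths from $x$ form a spanning tree $T_x$, whose infinite branches are the \define{canonical rays} from $x$. By compactness, every point of $\partial$ is the end of such a ray. A point $\eta\in\partial$ is \define{generic} if from each vertex $x$ there is only one canonical ray $\rho(x,\eta)$ to $\eta$.

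\begin{lemma}\label{lem:arcs}
All but countably many points are generic. For every canonical path $\Pi$ from $x$, the generic points $\eta$ such that $\rho(x,\eta)$ starts with $\Pi$ are the generic points of an arc, possibly empty or full.
\end{lemma}
\begin{proof}
Deleting the last edge of $\Pi$ splits $T_x$ into two trees. Let $A,A'$ be the sets of ends of their rays. The trees are disjoint, so no four distinct points alternate between $A$ and $A'$ along the circle. In particular $A\cap A'$ has at most three points. Every non-generic point lies in one of these countably many intersections. On generic points, $A$ and $A'$ are complementary and do not alternate, which gives the second assertion.
\end{proof}

We can therefore define $\rho^+(x,\xi)$ and $\rho^-(x,\xi)$ as the limits of $\rho(x,\eta)$ when a generic $\eta$ tends to $\xi$ from the counterclockwise side and from the clockwise side, respectively. Looking towards $\xi$, the counterclockwise side is the left. Both limits are canonical rays to $\xi$, and they are $\Gamma$-equivariant. The part of $\rho^\pm(x,\xi)$ after a vertex $y$ is $\rho^\pm(y,\xi)$, since this holds for generic points.

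Let $I(\Pi)$ be the set of $\xi$ such that $\rho^+(x,\xi)$ starts with $\Pi$. It is empty, full, or a half-open arc $[a,b)$. In the last case $\rho^-(x,\xi)$ starts with $\Pi$ exactly when $\xi\in(a,b]$. Moreover $I(\Pi)$ is the intersection of the sets $I(e)$ over the darts $e$ of $\Pi$.

\begin{lemma}\label{lem:axis}
Let $\gamma\in\Gamma$ be primitive, with attracting fixed point $\xi$. The map sending $x$ to the next vertex of $\rho^+(x,\xi)$ has exactly one cycle in $X/\langle\gamma\rangle$. This cycle is a tight walk in the class of $\gamma$, and $|\gamma^j|=j|\gamma|$ for $j\geq1$.
\end{lemma}
\begin{proof}
The map commutes with $\gamma$. The ray $\rho^+(x,\xi)$ stays at bounded distance from the hyperbolic axis of $\gamma$, so it eventually enters a cycle of the quotient. Any such cycle is a simple non-contractible curve in an annulus, and hence lifts to a $\gamma$-invariant path $A$ directed towards $\xi$. All subpaths of $A$ have minimum cost and minimum weight. The cost and weight of a period of $A$ are therefore the stable translation lengths of $\gamma$ for cost and weight. This proves tightness and the formula for powers.

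Suppose there are two cycles. They lift to disjoint paths $A,A'$, with $A$ to the left of $A'$. Take $x\in A'$ and a generic $\eta$ slightly to the left of $\xi$. The ray $\rho(x,\eta)$ first follows $A'$ to $\gamma x$, and later reaches a vertex $z$ of $A$. Write its initial part as $P=A'[x,\gamma x]\cdot Q$, and put $P'=\gamma^{-1}Q\cdot A[\gamma^{-1}z,z]$. These walks have the same ends and the same cost. In the annulus, $P-P'$ projects to the oriented boundary of the region between the two cycles. A finite $2$-chain in an open annulus is determined by its boundary, so $\theta(P)-\theta(P')$ is the number of faces of that region. This number is positive, whereas $P$ is canonical.
\end{proof}

\section{Configurations of strips}\label{sec:strips}

A point $\xi$ is a \define{breakpoint} at $v$ if $\alpha=\rho^+(v,\xi)$ and $\beta=\rho^-(v,\xi)$ start with different darts. These rays then meet only at $v$, and we call $(\alpha,\beta)$ a \define{strip} with source $v$ and end $\xi$. A \define{rung} of the strip is a pair $(e,f)$ of darts of $\alpha$ and $\beta$ that cross the same line and whose heads satisfy $\Delta\le r$. The constant $r$ is fixed by the next lemma.

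\begin{lemma}\label{lem:rungs}
For a suitable absolute constant $r$, every vertex of a strip is near one of its rungs.
\end{lemma}
\begin{proof}
Every complete hyperbolic geodesic crosses some line transversely. By compactness there are absolute constants $\ell,\varphi>0$ such that every geodesic segment of length $\ell$ crosses a line at an angle at least $\varphi$. Apply this along the hyperbolic ray from $v$ to $\xi$. The line obtained separates $v$ from $\xi$, so $\alpha$ and $\beta$ both cross it. They stay near the ray, so they cross it near the point where the ray does.
\end{proof}

Let $(e,f)$ be a rung on a line $\Lambda$, let $p,q$ be the heads of $e,f$, and let $H$ be the half-plane they enter. The rays from $v$ to generic points just left and just right of $\xi$ pass through $e$ and $f$, and then remain disjoint in $H$. Hence $\xi$ is interior to the arc at infinity of $H$, and $e$ lies to the left of $f$. We order this arc counterclockwise. The \define{offset} of the strip at the rung is $d(v,p)-d(v,q)$.

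\begin{lemma}\label{lem:offset}
Suppose that two strips share a rung, and have ends $\xi<\xi'$ and offsets $o,o'$ there. Then $o<o'$.
\end{lemma}
\begin{proof}
Denote the strips by $(\alpha,\beta)$ and $(\alpha',\beta')$, and their sources by $v,v'$. As $e$ is left of $f$ and $\xi'$ is left of $\xi$, the ray $\alpha$ meets $\beta'$ in $H$. Let $z$ be the first such vertex along $\alpha$. Both rays are shortest, so
\[ d(v,p)+d(p,z)\le d(v,q)+d(q,z),\qquad d(v',q)+d(q,z)\le d(v',p)+d(p,z). \]
Thus $o\le d(q,z)-d(p,z)\le o'$. If the last inequality is an equality, then $P=\alpha'[v',p]\cdot\alpha[p,z]$ is a shortest path. Together with $P'=\beta'[v',z]$ it forms a simple cycle that crosses $\Lambda$ exactly at $e$ and $f$. Since $e$ is left of $f$, the cycle $P'\cdot P^{-1}$ is counterclockwise. Then $\theta(P)<\theta(P')$, although $P'$ is canonical.
\end{proof}

Call a pair $(x,\xi)$ \define{critical} if $x$ is a vertex of a strip with end $\xi$.

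\begin{lemma}\label{lem:finite}
The critical pairs form at most $N=n^{O(1)}W$ orbits under $\Gamma$. If $(x,\xi)$ is critical, so is $(y,\xi)$ for every vertex $y$ of $\rho^+(x,\xi)$ or $\rho^-(x,\xi)$.
\end{lemma}
\begin{proof}
There are $n^{O(1)}$ orbits of rungs. An offset is an integer of absolute value at most $d(p,q)\le n^{O(1)}W$. By Lemma~\ref{lem:offset}, a rung and an offset determine $\xi$. Lemma~\ref{lem:rungs} now gives the bound.

If $\xi$ is a breakpoint at $x$, then both rays from $x$ belong to a strip. Otherwise they have the same first dart, which continues the strip through $x$. The second assertion follows by induction.
\end{proof}

We take $N\ge n$. With binary weights a strip can be exponentially long before it becomes periodic. The following lemma, proved in the appendix, will allow us to compress it.

\begin{lemma}\label{lem:linear}
Let $\xi$ be a breakpoint at $v$. Let $O_0,O_1,\dots$ be the octagons of a straight ray that starts near $v$ and ends at $\xi$. For every $m\ge1$, the pairs $(O_i,O_{i+m})$ form at most $n^{O(1)}m$ orbits under $\Gamma$.
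\end{lemma}

\section{A determinant formula}\label{sec:det}

A vertex is \define{branching} if it has a breakpoint. At any other vertex, all the rays $\rho^\pm$ start with the same dart. A path made of such forced darts has a full arc $I$, and so crosses $O(1)$ lines. A \define{move} is a path $e$ from a branching vertex $x$ to the next branching vertex $y$, with $I(e)\neq\emptyset$. It is determined by its first dart, so there are $O(gn)=O(n^2)$ orbits of moves. The arcs $I(e)=[a_e,b_e)$ of the moves from $x$ are proper and partition $\partial$.

\begin{proof}[Proof of Theorem~\ref{thm:markov}]
For a branching vertex $x$, cut $\partial$ into half-open arcs at all the points $\xi$ such that $(x,\xi)$ is critical. A \define{state} is a pair $(x,J)$ where $J$ is one of these arcs. We have $J\subseteq I(e)$ for a unique move $e$, say from $x$ to $y$. By Lemma~\ref{lem:finite}, applied to $\rho^+$ at the first endpoint of $J$ and to $\rho^-$ at the second, $J$ is a union of arcs $J'$ of states at $y$. These states $(y,J')$ are the \define{children} of $(x,J)$, ordered counterclockwise.

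Let $M$ be the quotient by $\Gamma$ of the graph joining each state to its children, with arcs labelled by the moves. It has at most $N$ nodes. A cycle is exceptional if it always goes to the last child. The primitive exceptional cycles are pairwise disjoint.

A closed walk of $M$ lifts to a sequence $(x_i,J_i)$ with $J_0\supseteq J_1\supseteq\cdots$, which is periodic under some $\gamma\in\Gamma$. For $\eta\in J_i$, the ray $\rho^+(x_0,\eta)$ starts with the first $i$ moves. The moves therefore form a canonical ray. Hence $\gamma\ne1$, the closed walk spelled is tight, and the $J_i$ shrink to the attracting fixed point $\xi$ of $\gamma$.

If the walk always goes to the last child, then $\xi$ is the common excluded endpoint of the $J_i$. Otherwise the excluded endpoint moves infinitely often, so $\xi$ lies in every $J_i$. The ray is then $\rho^+(x_0,\xi)$, and the states are determined by $\xi$. By Lemma~\ref{lem:axis}, the closed walk is a power of the walk given by the unique cycle of the primitive root of $\gamma$.

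Conversely, that cycle gives a closed walk of $M$ by taking the states that contain $\xi$. This walk is not exceptional, and it is primitive because its deck transformation is. This is the required bijection. If the original surface had boundary, delete the arcs with forbidden edges.
\end{proof}

Let $A$ be the adjacency matrix of $M$ with weights $\mu(e)$, acting on formal sums of nodes. Let $B$ be the part of $A$ going to last children. Every cycle has weight $0$ or a positive power of $t$. The usual expansion of $\det(I-A)$ as a product over primitive cycles gives
\begin{equation}\label{eq:ratio}
Z_G=\det(I-A)/\det(I-B).
\end{equation}

We now reduce the order of this determinant. Let $e$ be a move from $x$ to $y$. For a move $h$ from $y$, the set $I(e)\cap I(h)=I(eh)$ is empty or a single arc. The moves $h$ for which it is non-empty are thus linearly ordered along $I(e)$, and we write $\prec_e$ for this order.

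Introduce basis vectors $u_e,v_e$ for each orbit of moves. To a ray $\rho^-(x,\xi)$ with moves $e_0,e_1,\dots$ associate the vector
\begin{equation}\label{eq:column}
\mathbf k(x,\xi)=\sum_{j\ge0}\mu(e_0\cdots e_j)\Bigl(\sum_{h\prec_{e_j}e_{j+1}}u_h-v_{e_j}\Bigr).
\end{equation}
Define $K$ by $Ku_e=\mathbf k(x,b_e)$ and $Kv_e=\mathbf k(y,a_e)$, except that $Kv_e=0$ when $a_e$ is a breakpoint at $y$.

\begin{lemma}\label{lem:kneading}
We have $Z_G=\det(I-K)$.
\end{lemma}
\begin{proof}
For a critical pair $(x,\xi)$ with $\xi\in(a_e,b_e]$, let $s(x,\xi)$ be the sum of the states at $x$ contained in $[a_e,\xi)$. Modulo $\Gamma$ these sums form a basis, related to the basis of nodes by a unitriangular matrix. Put $U_e=s(x,b_e)$. Put $V_e=s(y,a_e)$, or $V_e=0$ if $a_e$ is a breakpoint at $y$.

Let $e'$ be the second move of $\rho^-(x,\xi)$. Decomposing $[a_e,\xi)$ along the arcs of the moves from $y$ gives
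\begin{equation}\label{eq:As}
A\,s(x,\xi)=\mu(e)\Bigl(s(y,\xi)+\sum_{h\prec_ee'}U_h-V_e\Bigr).
\end{equation}
Thus $A=B'+\Phi\Psi$, where $B's(x,\xi)=\mu(e)s(y,\xi)$, the map $\Phi$ sends $u_e,v_e$ to $U_e,V_e$, and
\[ \Psi s(x,\xi)=\mu(e)\Bigl(\sum_{h\prec_ee'}u_h-v_e\Bigr). \]
Identifying a state with its excluded endpoint shows that $B'$ has the same matrix as $B$. By~\eqref{eq:ratio},
\[ Z_G=\det\bigl(I-\Phi\Psi(I-B')^{-1}\bigr)=\det\bigl(I-\Psi(I-B')^{-1}\Phi\bigr). \]
Finally, $\Psi(I-B')^{-1}s(x,\xi)=\sum_j\Psi B'^js(x,\xi)=\mathbf k(x,\xi)$.
\end{proof}

\section{Computing the determinant}\label{sec:algo}

It remains to find the breakpoints and their rays. We first encode points of $\partial$ by words. We then compute the rays towards a point given by a compressed word, and use this as an oracle to search for the breakpoints.

\subsection{Expansions of points at infinity.}

We use the Bowen--Series coding~\cite{BS} of the tiling. Let $\Lambda_1,\dots,\Lambda_8$ carry the sides of an octagon $O$ in counterclockwise order, and let $[a_i,b_i)$ be the arc beyond $\Lambda_i$. The sixteen endpoints occur in the order $\dots,a_i,b_{i-1},a_{i+1},b_i,\dots$. They cut $\partial$ into half-open arcs $J$, and we call $(O,J)$ a \define{sector}.

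If $J\subseteq[a_i,a_{i+1})$, let $O'$ be the neighbour of $O$ across $\Lambda_i$. The lines $\Lambda_{i-1},\Lambda_i,\Lambda_{i+1}$ also carry sides of $O'$. So $J$ is a union of arcs of sectors of $O'$, which we call its \define{subsectors}.

Fix an octagon $O_0$ and a point $o$ inside it. Each $\xi\in\partial$ determines nested sectors $(O_j,J_j)$ containing it. Each step enters a half-plane whose half-open arc contains $\xi$. The sequence $O_0,O_1,\dots$ therefore crosses no line twice and converges to $\xi$, and $J_j$ has angle at most $Ce^{-j/C}$ from $o$. The \define{expansion} of $\xi$ is the word formed by the orbits of consecutive pairs of sectors.

There are $O(n)$ letters. We order them so that, within a sector of $O_0$, lexicographic order is counterclockwise order. Always taking the first subsector, or always the last, gives an eventually periodic word with preperiod and period $O(n)$. Hence, from an SLP for a prefix, we can compute SLPs for the two neighbouring prefixes of the same length, and for the expansions of the endpoints of its arc to any depth.

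A factor of an expansion is determined by its first octagon and its last sector. By Lemma~\ref{lem:linear}, the expansion of a breakpoint at a vertex near $O_0$ has at most $n^{O(1)}m$ factors of each length $m$.

The \define{height} of $\xi$ is the number of orbits of pairs $(O,\xi)$ with $O$ meeting the hyperbolic ray $[o,\xi)$. By Lemma~\ref{lem:finite}, a breakpoint at a vertex within $\Delta$-distance $m$ of $o$ has height $O(m+N)$. An endpoint of a line within that distance has height $O(m+n)$, since each line covers a closed curve made of $O(n)$ sides.

\begin{lemma}\label{lem:sep}
Distinct points $\xi,\xi'$ of height at most $h$ make an angle at least $e^{-O(h^2)}$ at $o$.
\end{lemma}
\begin{proof}
Let $L$ be the hyperbolic distance from $o$ to the geodesic $(\xi,\xi')$. For $0\le s\le L$, the octagon $O$ at time $s$ on $[o,\xi)$ is near $[o,\xi')$ and at distance $L-s+O(1)$ from $(\xi,\xi')$. As $\Gamma$ acts freely on octagons, the triples $(O,\xi,\xi')$ form $O(h^2)$ orbits. The distance from $O$ to $(\xi,\xi')$ depends only on this orbit, so $L=O(h^2)$.
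\end{proof}

\subsection{Computing a ray.}

\begin{lemma}\label{lem:ray}
Let $v$ be near $O_0$, let $\xi$ have height at most $h$, and let $D=C(h+m+N)^2$. Given an SLP for the first $D$ letters of the expansion of $\xi$, we can compute SLPs for the first $m$ darts of $\rho^+(v,\xi)$ and $\rho^-(v,\xi)$, in time polynomial in $n$, $\log D$ and the size of the given SLP.
\end{lemma}
\begin{proof}
Let $\Pi$ consist of the first $m$ darts of $\rho^+(v,\xi)$. Either $I(\Pi)$ is full, or it ends at a breakpoint $\xi'\ne\xi$ at a vertex of $\Pi$, which has height $O(m+N)$. Let $(O_D,J)$ be the sector of depth $D$ that follows the one containing $\xi$, and let $O_0,\dots,O_D$ now denote its octagons. By Lemma~\ref{lem:sep}, $J\subseteq I(\Pi)$. For $\rho^-$ we use the preceding sector in the same way.

Choose three half-planes $H_1,H_2,H_3$ bounded by lines near $O_D$, with disjoint closures and with arcs interior to $J$. Choose vertices $z_i\in H_i$ near $O_D$. The half-planes can be fixed once and for all, since sectors have finitely many shapes. None of them contains $v$, as $J$ has small angle.

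\begin{claim}
At least two of the paths $\sigma(v,z_i)$ start with $\Pi$.
\end{claim}
Suppose that those to $z_1$ and $z_2$ do not. Take generic points $\eta_1,\eta_2\in J$ that separate the arcs of $H_1$ and $H_2$. The rays $\rho(v,\eta_1)$ and $\rho(v,\eta_2)$ start with $\Pi$. Being straight, they enter neither half-plane. The subtree of $T_v$ beyond $\Pi$ thus contains a bi-infinite path separating $z_1$ from $z_2$. But the rest of $T_v$ is connected and contains both vertices. This proves the claim.

By the claim, it suffices to compute $\sigma(v,z)$ for a vertex $z$ near $O_D$ and take a majority. This path passes in order through vertices $v=x_0,x_1,\dots,x_D=z$ with $x_j$ near $O_j$. For all $x$ near $O_j$ and $y$ near $O_{j+1}$, we compute $\sigma(x,y)$ explicitly in a ball of bounded radius.

Fix equivariantly a base vertex in each octagon, and reference paths from it to the nearby vertices. Give $\sigma(x,y)$ a value in $\mathbb Z^2$: its cost, followed by $\theta$ of the closed walk that it forms with the reference paths through the base vertices of $O_j$ and $O_{j+1}$. These values are $\Gamma$-invariant. They form one matrix of polynomial size for each letter. Along a concatenation from $v$ to $z$, the values add up to its cost and its $\theta$, the latter shifted by a constant. The lexicographically least concatenation is therefore $\sigma(v,z)$.

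We find it by $(\min,+)$ matrix products, one for each rule of the SLP. Recording the minimizers gives an SLP for the path, with one non-terminal for each entry of each matrix. All numbers have polynomially many bits.
\end{proof}

\subsection{Finding the breakpoints.}

\begin{lemma}\label{lem:learn}
Let $\kappa$ be an infinite word over an ordered alphabet of size at most $\delta$, with at most $\delta m$ factors of each length $m$. Suppose that an oracle tells whether a word given by an SLP is a prefix of $\kappa$, and otherwise whether it is smaller or larger. Then an SLP for the first $D$ letters of $\kappa$ can be computed in time polynomial in $\delta$ and $\log D$, counting each oracle call as one step.
\end{lemma}
\begin{proof}
Suppose that we know a prefix $P$, and write $\kappa=P\kappa'$. The oracle compares any factor of $P$ with $\kappa'$. By (W2) and binary search, we find the suffixes of $P$ adjacent to $\kappa'$ in lexicographic order. One of them has the longest common prefix with $\kappa'$, which a second binary search determines. Append this common prefix to $P$, and then find one more letter by trying them all. After $i$ rounds we have covered at least the first $i$ non-overlapping Lempel--Ziv phrases. By (W1) there are $O(\delta\log^2D)$ rounds, and the SLP can be kept of polynomial size.
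\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The formula is Lemma~\ref{lem:kneading}. To compute it, take one vertex $v$ in each orbit and let $O_0$ be its octagon. The \define{colour} of a ray from $v$ is its initial part, up to its $C$-th crossing with a line. There are $n^{O(1)}$ colours, each with $n^{O(1)}$ darts. The arc of a colour has angle less than $\pi$ from $v$, and so does the arc $[a,b)$ of any sector of $O_0$. Each colour therefore meets $[a,b)$ in an interval.

We find these intervals in order. The first colour $\Pi_1$ is that of $\rho^+(v,a)$, given by Lemma~\ref{lem:ray}. Suppose that we know $\Pi_1,\dots,\Pi_i$. If $\rho^-(v,b)$ has colour $\Pi_i$, we are done. Otherwise $I(\Pi_i)$ ends at a point $\xi_i\in(a,b)$, which is a breakpoint at a vertex near $v$. Its expansion $\kappa$ satisfies the hypothesis of Lemma~\ref{lem:learn} with $\delta=n^{O(1)}$.

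We implement the oracle as follows. For $\eta\in(a,b]$, we have $\eta\le\xi_i$ exactly when the colour of $\rho^-(v,\eta)$ is among $\Pi_1,\dots,\Pi_i$. A word $P$ with arc $[a',b')$ is smaller than $\kappa$ if $b'\le\xi_i$, larger if $a'>\xi_i$, and a prefix otherwise. The points $a',b'$ are endpoints of lines and have height $O(|P|+n)$, so Lemma~\ref{lem:ray} decides these inequalities in polynomial time. If $P$ is not a prefix of any expansion, test its longest valid prefix and, if necessary, the one-letter extensions of that prefix.

We thus learn $\kappa$ to any depth polynomial in $N$, in time polynomial in $n$ and $\log W$. Lemma~\ref{lem:ray} then gives $\Pi_{i+1}$, and we continue. The breakpoints at $v$ are those points, among $a$ and the $\xi_i$ of the sixteen sectors, where the first darts of $\rho^+$ and $\rho^-$ differ. This yields the branching vertices, the moves, and the cyclic order of their arcs.

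For a move $e$ from $x$ to $y$, the vertex $y$ is near $x$. Lemma~\ref{lem:ray} therefore also gives the rays $\rho^\pm(y,a_e)$ and $\rho^-(y,b_e)$ to any depth polynomial in $N$. Their first moves determine the order $\prec_e$ and whether $a_e$ is a breakpoint at $y$.

By Lemma~\ref{lem:finite}, the word of orbits of moves defining a column of $K$ is eventually periodic, with preperiod and period at most $N$. Compute an SLP for its first $3N$ letters. By the theorem of Fine and Wilf, the smallest period of the last $2N$ of them is a period of the whole tail.

A sum of the form~\eqref{eq:column} over a compressed word has a circuit of polynomial size. Indeed, for each non-terminal we keep its monomial $\mu$ and its partial sum, and we combine them according to the rules. The periodic tail contributes a geometric series. Each column is thus a vector of polynomials divided by $1$ or by $1-t^\lambda$, where $\lambda>0$ is the weight of the period. Let $Q$ be the product of these denominators. Clear them from the columns of $I-K$, and let $P$ be the determinant of the resulting matrix. It has a division-free circuit of polynomial size~\cite{Ber}.
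\end{proof}

\section{Computing systoles and comparing spectra}\label{sec:appl}

Let $p_j$ be the number of oriented primitive classes of length $j$. Then
\begin{equation}\label{eq:log}
-t\,Z_G'/Z_G=\sum_{m\ge1}\Bigl(\sum_{j\mid m}j\,p_j\Bigr)t^m.
\end{equation}
By Lemma~\ref{lem:axis}, the multiplicity of $m$ in the spectrum is $\frac12\sum_{j\mid m}p_j$. Hence $Z_G$ and the spectrum determine each other. If time polynomial in $W$ is allowed, we can decompress the words defining $K$ and obtain $P$ and $Q$ as explicit polynomials.

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
Write the two zeta functions as $P_1/Q_1$ and $P_2/Q_2$. The spectra agree if and only if $P_1Q_2-P_2Q_1=0$. For explicit polynomials this is checked directly. For division-free circuits over $\mathbb Z$, identity testing is in $\mathrm{coRP}$~\cite{IM}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kth}]
We first bound the $k$-th value $L$. In the original surface, contract a spanning tree of $G$ and choose two of the remaining loops that are independent in homology. They are represented by closed walks of weight at most $2W$ with a common basepoint. Their neighbourhood is an incompressible pair of pants or one-holed torus, whose non-peripheral classes remain distinct in $S$. Positive words of length $m$ in the two loops thus give at least $2^m/m-O(1)$ classes. It follows that $L=O(W\log(k+1))$. Expanding~\eqref{eq:log} to this order yields $L$ and its multiplicity in polynomial time.

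To find a walk, we construct $M$. Follow each strip for $N$ steps to list the critical pairs $(x,\xi)$. A suffix of the expansion of $\xi$ starts at an octagon near $x$, so Lemma~\ref{lem:ray} gives the eventually periodic word of moves of $\rho^-(x,\xi)$. This word determines the orbit of the pair. Comparing the words by means of the orders $\prec_e$ sorts the critical points within each arc $(a_e,b_e]$. This gives the states, and~\eqref{eq:As} gives the arcs. Dynamic programming over pairs (node, weight) finds a closed walk of $M$ with monomial $t^L$. By Theorem~\ref{thm:markov} such a walk exists, and it spells a $k$-th systole.

For hardness, we reduce from counting the subsets of positive integers $s_1,\dots,s_m$ with a given sum $s\le\sum_is_i$, where $m\geq3$. Put
\[ b=m+1,\qquad c=1+m\sum_is_i,\qquad w_i=c(b^{m+1}+b^i),\qquad T=s+\sum_iw_i. \]
Let $G$ be a planar cycle of $m$ pairs of parallel edges, the $i$-th pair having weights $w_i$ and $w_i+s_i$, with all faces perforated. A closed walk of weight at most $T$ has at most $m$ edges. If its weight is $T$, then reduction modulo $c$ shows that the $s_i$ it collects sum to $s$, and the digits in base $b$ show that it uses each pair exactly once. The multiplicity of $T$ is therefore the number of solutions.

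At most $2^{O(m)}$ values of the spectrum are at most $T$, so binary search on $k$ computes this multiplicity from polynomially many $k$-th values. Doubling the surface, with new edges heavier than $T$, gives the same hardness for closed surfaces.
\end{proof}

\section{Discussion}\label{sec:disc}

The two polynomials in~\eqref{eq:ratio} have degree $n^{O(1)}W^2$. Two spectra that agree up to a length of this order therefore agree entirely. We have not optimized any exponent. For $k\le3$ the algorithms of~\cite{EL} are much faster, and they accept real weights.

For real weights, rounding and Theorem~\ref{thm:kth} approximate the $k$-th value within a factor $1+\varepsilon$, in time polynomial in $n$, $\log k$, $1/\varepsilon$ and the ratio of the largest weight to the smallest. We leave open whether the dependence on this ratio can be made logarithmic, and whether the test for binary weights in Theorem~\ref{thm:iso} can be derandomized. Orientability is essential to our definition of $\theta$, so non-orientable surfaces would need a further argument.

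\appendix
\section{Proof of Lemma~\ref{lem:linear}}

The proof imitates the classical count of the factors of an interval exchange, with offsets as coordinates. Let $(\alpha,\beta)$ be the strip and $R_0$ its first rung along $\alpha$. Let $R_{j+1}$ be the first rung along $\alpha$ whose two darts come after those of $R_j$. By Lemma~\ref{lem:rungs}, $R_0$ is near $v$ and $R_{j+1}$ is near $R_j$. Consider the infinite word whose $j$-th letter is the orbit of $(R_j,R_{j+1})$. Its alphabet has size $n^{O(1)}$.

Fix a representative $R=(e,f)$ of each orbit of rungs, with $\Lambda,H,p,q$ as in Section~\ref{sec:strips}. Translate every occurrence of a non-empty factor $u$ so that it ends at a representative $R$. Then $u$ determines its first rung $R_u$, and the portions $\alpha_u,\beta_u$ of the two rays from $R_u$ to $R$. Conversely, $R_u$ and $R$ determine $u$. Indeed, they determine the canonical paths $\alpha_u,\beta_u$, and the selection rule then recovers the intermediate rungs.

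The \define{span} of $u$ is the number of lines crossed by $\alpha_u$ after its first dart. A factor is \define{special} if it can be followed by two different letters.

\begin{claim}\label{clm:special}
There are $n^{O(1)}$ special factors of each span.
\end{claim}

The letter following $R$ depends only on the initial parts of $\rho^+(p,\xi)$ and $\rho^-(q,\xi)$, up to their first $O(1)$ crossings with lines. There are $n^{O(1)}$ such initial parts, each corresponding to an arc. So the arc at infinity of $H$ is divided into $n^{O(1)}$ intervals and points on which the next letter is constant. A special factor has two occurrences whose ends are separated by one of the $n^{O(1)}$ cuts between consecutive pieces. By Lemma~\ref{lem:offset}, all strips through $R$ that end below this cut have smaller offsets than all those that end above it.

Let $u,u'$ be special factors with the same last rung $R$, the same cut and the same span. Suppose that $\beta_u$ and $\alpha_{u'}$ share a vertex $z$. By the triangle inequality, every occurrence of $u$ has offset at most $d(z,p)-d(z,q)$, and every occurrence of $u'$ has offset at least this number. This is impossible, since $u$ occurs above the cut and $u'$ occurs below it. By symmetry $\alpha_u$ and $\beta_{u'}$ are disjoint too. Trim the four paths at their crossings with the lines of their first and last rungs. Then $\mathcal A=\alpha_u\cup\alpha_{u'}$ and $\mathcal B=\beta_u\cup\beta_{u'}$ are disjoint connected sets.

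We show that $R_u$ is near $R_{u'}$. Suppose otherwise. For each of $R,R_u,R_{u'}$, draw the segment of its line between its two darts, and join the midpoint of this segment to infinity. For $R$, use a ray in $H$; everything else that we draw lies on the other side of $\Lambda$. For $R_u$ and $R_{u'}$, use the hyperbolic rays pointing directly away from the point $e\cap\Lambda$.

The ray from $R_u$ avoids $\alpha_u$ and $\beta_u$, which lie on the other side of the line of $R_u$. The $\Delta$-distance to $R$ grows along this ray. Up to a bounded error, it decreases along $\alpha_{u'}$ and $\beta_{u'}$, and it starts from the same value because the spans are equal. Hence the segment or ray of $R_u$ could meet the paths or the segment of $u'$ only near both $R_u$ and $R_{u'}$, which is excluded. The same holds with $u$ and $u'$ exchanged. The two rays have different directions from $e\cap\Lambda$, so they are disjoint.

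Each of the three midpoints is now joined to $\mathcal A$, to $\mathcal B$ and to infinity without crossings. This gives a $K_{3,3}$ minor in the sphere, a contradiction. So $R_u$ is near $R_{u'}$. For a given $R$, cut and span there are thus $n^{O(1)}$ choices of $R_u$, and Claim~\ref{clm:special} follows.

Now arrange the factors in a tree by the prefix order, and stop each branch as soon as its span reaches $m$. The tree branches only at its root and at special factors of span less than $m$. By Claim~\ref{clm:special} it has $n^{O(1)}m$ leaves. Each $O_i$ is near some rung $R_j$, and $O_{i+m}$ is near the last rung of the leaf read from $R_j$. Every leaf accounts for $O(1)$ orbits of such pairs of octagons, which proves the lemma.\qed

\begin{thebibliography}{99}\small
\bibitem{AJLM} L. Alsed\`a, D. Juher, J. Los and F. Ma\~nosas. Volume entropy for minimal presentations of surface groups in all ranks. \emph{Geom. Dedicata} 180, 2016.
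\bibitem{BR} V. Baladi and D. Ruelle. An extension of the theorem of Milnor and Thurston on the zeta functions of interval maps. \emph{Ergodic Theory Dynam. Systems} 14, 1994.
\bibitem{Bass} H. Bass. The Ihara--Selberg zeta function of a tree lattice. \emph{Internat. J. Math.} 3, 1992.
\bibitem{Ber} S. Berkowitz. On computing the determinant in small parallel time using a small number of processors. \emph{Inform. Process. Lett.} 18, 1984.
\bibitem{BS} R. Bowen and C. Series. Markov maps associated with Fuchsian groups. \emph{Publ. Math. IH\'ES} 50, 1979.
\bibitem{BH} M. Bridson and A. Haefliger. \emph{Metric Spaces of Non-Positive Curvature}. Springer, 1999.
\bibitem{Bus} P. Buser. \emph{Geometry and Spectra of Compact Riemann Surfaces}. Birkh\"auser, 1992.
\bibitem{CCE} S. Cabello, E. Chambers and J. Erickson. Multiple-source shortest paths in embedded graphs. \emph{SIAM J. Comput.} 42, 2013.
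\bibitem{Can} J. Cannon. The combinatorial structure of cocompact discrete hyperbolic groups. \emph{Geom. Dedicata} 16, 1984.
\bibitem{CE} \'E. Colin de Verdi\`ere and J. Erickson. Tightening nonsimple paths and cycles on surfaces. \emph{SIAM J. Comput.} 39, 2010.
\bibitem{DELY} V. Delecroix, M. Ebbens, F. Lazarus and I. Yakovlev. Algorithms for length spectra of combinatorial tori. arXiv:2303.08036.
\bibitem{DFL} V. Delecroix, O. Fontaine and F. Lazarus. On the computation of Schrijver's kernels. arXiv:2510.18597.
\bibitem{EL} M. Ebbens and F. Lazarus. Computing the second and third systoles of a combinatorial surface. arXiv:2407.13479.
\bibitem{EFL} J. Erickson, K. Fox and L. Lkhamsuren. Holiest minimum-cost paths and flows in surface graphs. \emph{STOC}, 2018.
\bibitem{EH} J. Erickson and S. Har-Peled. Optimally cutting a surface into a disk. \emph{Discrete Comput. Geom.} 31, 2004.
\bibitem{IM} O. Ibarra and S. Moran. Probabilistic algorithms for deciding equivalence of straight-line programs. \emph{J. ACM} 30, 1983.
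\bibitem{KK} D. Kempa and T. Kociumaka. Collapsing the hierarchy of compressed data structures: suffix arrays in optimal compressed space. \emph{FOCS}, 2023. arXiv:2308.03635.
\bibitem{Kle} P. Klein. Multiple-source shortest paths in planar graphs. \emph{SODA}, 2005.
\bibitem{KNP} T. Kociumaka, G. Navarro and N. Prezza. Toward a definitive compressibility measure for repetitive sequences. \emph{IEEE Trans. Inform. Theory} 69, 2023.
\bibitem{Lif} Y. Lifshits. Processing compressed texts: a tractability border. \emph{CPM}, 2007.
\bibitem{Los} J. Los. Volume entropy for surface groups via Bowen--Series-like maps. \emph{J. Topol.} 7, 2014.
\bibitem{MT} J. Milnor and W. Thurston. On iterated maps of the interval. \emph{Lecture Notes in Math.} 1342, 1988.
\bibitem{PS} M. Pollicott and R. Sharp. Comparison theorems and orbit counting in hyperbolic geometry. \emph{Trans. Amer. Math. Soc.} 350, 1998.
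\bibitem{Ryt} W. Rytter. Application of Lempel--Ziv factorization to the approximation of grammar-based compression. \emph{Theoret. Comput. Sci.} 302, 2003.
\bibitem{Tho} C. Thomassen. Embeddings of graphs with no short noncontractible cycles. \emph{J. Combin. Theory Ser. B} 48, 1990.
\end{thebibliography}
\end{document}
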